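# Dislocations and the melting of frozen one-dimensional Rydberg crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a laser-driven chain whose Rydberg excitations repel as $1/r^\alpha$ and have no bare hopping. The Rabi frequency $\Omega$ then supplies both the kinetic energy of the crystal and the dislocations that melt it. We separate these two effects at both ends of the melting line, keeping the full interaction. In the dilute regime we prove that phase slips are exponentially rare, and that a ring of $L$ sites has a tower of levels of order $1/L$ up to an exponentially small remainder. For van der Waals interactions and detuning $\Delta$, this bounds the gap by $\exp(-c\Delta^{13/12}/\Omega)$ throughout the wedge where a dilute floating crystal is expected, uniformly in the continuum limit. Next to the period-two crystal we obtain the Kosterlitz-Thouless line asymptotically exactly. A paramagnetic tongue of width $\Omega^{2\alpha/(\alpha-2)}$ separates it from the Ising line. The gap in the tongue has an essential singularity in $\Omega$, whose coefficient we compute.

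## I. Introduction

Arrays of Rydberg atoms have made quantum melting accessible to experiment. Commensurate crystals have been prepared in chains [1], and a floating crystal has been observed in a ladder [2].

Weimer and Büchler [3] and Sela, Punk and Garst [4] predicted that a Rydberg chain melts in two stages. The crystal first unlocks from the lattice and later turns into a paramagnet. Reference [4] identified the second stage as a Kosterlitz-Thouless (KT) unbinding of dislocations at Luttinger parameter $K=1/8$. Matrix-product calculations support this picture for periods up to about five [6–8].

The analytical basis is narrower. The stability analysis of Ref. [4] expands about a Luttinger liquid produced by a bare hopping $J_\perp$ and requires $\Omega\ll J_\perp$. Experiments lie in the opposite, frozen limit, by about seven orders of magnitude [4]. For that limit, Ref. [3] estimated the melting line from a mean-field Lindemann criterion. Fendley, Sengupta and Sachdev [5] gave a controlled treatment, but only for interactions that end at second neighbors.

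Here we set $J_\perp=0$ and keep the full power law. Our main result is a nonperturbative theorem for the dilute crystal. To our knowledge it is the first rigorous bound on dislocations in this regime. Our second result is a controlled calculation of the melting line near half filling, where the power-law tail changes the exponents found in Refs. [4,5].

### A. Model

On a ring of $L$ sites we study

$$
H=U-\frac{\Omega}{2}\sum_xX_x,\qquad 
U=\sum_{j=1}^{N}\sum_{k\ge1}J_{x_{j+k}-x_j}-\Delta N,\qquad J_r=\frac{J_R}{r^\alpha}. \tag{1}
$$

The operator $X_x$ flips the Rydberg occupation $n_x$, and $x_j$ are the ordered positions of the excitations, with $x_{j+N}=x_j+L$. We take $\Omega,\Delta>0$ and $\alpha\ge3$, which includes dipolar and van der Waals forces. The interval between consecutive excitations is called a *cell*. By the Perron-Frobenius theorem, the ground state $\psi$ is unique, positive and translation invariant. The levels are $E_0<E_1\le\dots$

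With $\zeta=\zeta(\alpha)$, define the classical spacing $p$ (not necessarily an integer), the drive strength $g$ and an integer $R$ by

$$
\Delta=(\alpha+1)\zeta J_p,\qquad g=\frac{\Omega^2p}{4J_p^2},\qquad R=\left\lfloor (g+p^{-2})^{-1/2}\right\rfloor . \tag{2}
$$

Throughout, $c$ and $C$ denote positive constants that depend only on $\alpha$.

**Theorem.** *There is $R_0=R_0(\alpha)$ such that, for $R\ge R_0$, $L\ge10Rp$ and $1\le q\le cR$,*

$$
E_q-E_0\le C\,q^3\,\frac{J_p}{R^2}\left(\frac pL+e^{-cR}\right). \tag{3}
$$

For $g\ge p^{-2}$ and $J_R=1$, $R$ is of order $\Delta^{1+1/(2\alpha)}/\Omega$. The gap of the infinite chain is then exponentially small in this ratio. No constant depends on $p$, so the bound survives the continuum limit $p\to\infty$ at fixed $g$.

### B. Methods

Near half filling we use the domain-wall method of Villain and Bak [10], as in Refs. [4,5], together with bosonization [11]. These are asymptotic derivations at the usual level of rigor of the field.

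The theorem is proved without perturbation theory. Convexity of the interaction [9] gives a local energy inequality. An exponential weight in the manner of Agmon [12] turns it into a bound on phase slips. Powers of the crystal phase then serve as trial states, as in the Lieb-Schultz-Mattis argument [13] and in towers of states [14]. The conserved charge that Ref. [13] requires is absent here. General results on local energy tails [15] and long-lived charges [16] do not apply directly, because the elastic energy of a phase slip is far below the local couplings and the classical spectrum is dense.

Section II treats the period-two crystal, Sec. III proves the theorem, and Sec. IV discusses the phase diagram. Two technical steps are given in the appendices.

## II. Melting of the period-two Rydberg crystal

### A. Classical analysis for $\Omega=0$

Near the lower edge of the period-two plateau, cells have length two or three. A cell of length three is a domain wall. With $N_w$ walls there are $N=(L-N_w)/2$ excitations, and each wall lengthens $k$ of the distances $x_{j+k}-x_j$ by one. An isolated wall therefore costs $(\Delta-\Delta_2)/2$, where

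$$
\Delta_2=\sum_{k\ge1}\big[(2k+1)J_{2k}-2kJ_{2k+1}\big]=(\zeta-\eta)J_R,\qquad \eta=(1-2^{2-\alpha})\zeta(\alpha-1). \tag{4}
$$

Two walls that are $m$ cells apart lie together in $k-m$ of these distances. They interact through

$$
v(m)=\sum_{k>m}(k-m)(J_{2k+2}-2J_{2k+1}+J_{2k})=\frac{v_0}{m^\alpha}\big[1+O(1/m)\big], \tag{5}
$$

with $v_0=2^{-\alpha-2}J_R$. Terms involving more walls contain higher differences of $J$ and are smaller by powers of $1/m$.

### B. Effective Hamiltonian for small $\Omega$

A wall hops by one cell when an adjacent excitation moves by one site. This excitation has one partner at each distance $2,3,4,\dots$, so its interaction energy is $(\zeta-1)J_R$. At $\Delta=\Delta_2$, removing it first costs $(1-\eta)J_R$, while creating its replacement first costs $\eta J_R$. The two paths give

$$
t=\frac{\Omega^2}{4\eta(1-\eta)J_R}. \tag{6}
$$

Virtual flips also shift the wall energy by an amount $\epsilon=O(\Omega^2)$, given in Appendix B. In terms of hard-core bosons $a_i$ on the lattice of cells,

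$$
H_{\rm eff}=\sum_i\Big[-t(a_i^\dagger a_{i+1}+{\rm h.c.})+\Big(\frac{\Delta-\Delta_2}{2}+\epsilon\Big)a_i^\dagger a_i\Big]+\sum_{i<j}v(j-i)\,a_i^\dagger a_i\,a_j^\dagger a_j . \tag{7}
$$

The drive changes $v(m)$ by a relative amount $O(\Omega^2)$. A second wall at distance $m$ changes $t$ by $O(tm^{-\alpha})$, which is also negligible compared with $v(m)$. Processes that change $N_w$ are treated in Sec. II D.

The gap for a single wall closes at

$$
\Delta_I=\Delta_2+4t-2\epsilon+O(\Omega^4). \tag{8}
$$

### C. Luttinger liquid of domain walls

Kinetic and interaction energies balance at a wall separation $b=(v_0/t)^{1/(\alpha-2)}$, which diverges as $\Omega\to0$. Measuring lengths in units of $b$ and energies in units of $t/b^2$, Eq. (7) becomes

$$
\mathcal H=-\sum_i\partial_{y_i}^2+\sum_{i<j}|y_i-y_j|^{-\alpha}-\mu N_w,\qquad \mu=\frac{b^2(\Delta_I-\Delta)}{2t}. \tag{9}
$$

Relative corrections are $O(1/b)$. Lattice pinning of the walls has a scaling dimension of order $b^2$ and is irrelevant.

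The gas (9) is Galilean invariant, so at density $\rho$ its Luttinger parameter is $K_w=[2\pi^2\rho/\mu'(\rho)]^{1/2}$. It falls from one in the dilute limit to zero in the dense limit, where $\mu\simeq(\alpha+1)\zeta\rho^\alpha$ [17,18].

Adding one excitation removes two walls. Hence $K=K_w/4$, and a dislocation has dimension $1/(4K)=1/K_w$. It is marginal at $K_w=1/2$. Let $\mu_\alpha^*$ be the chemical potential at which this occurs, a pure number fixed by Eq. (9). Provided the dislocation amplitude vanishes as $\Omega\to0$, the KT line obeys

$$
\Delta_I-\Delta_{\rm KT}\simeq2\mu^*_\alpha\,\frac{t^{\alpha/(\alpha-2)}}{v_0^{2/(\alpha-2)}}\ \propto\ \Omega^{2\alpha/(\alpha-2)} . \tag{10}
$$

### D. Stability with respect to dislocations

Three flips create two adjacent walls, which suggests an amplitude of order $\Omega^3$. Adjacent walls, however, have an energy far above $t/b^2$. They enter the low-energy sector only after tunneling apart through the barrier $v(m)$.

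The relative coordinate hops with amplitude $2t$. Its wave function decays at the local rate $\kappa_m$ given by $4t(\cosh\kappa_m-1)=v(m)$. With $m_*=(v_0/8t)^{1/\alpha}$, the tunneling action is

$$
\mathcal S=\int_0^\infty\!dm\;2\,{\rm arsinh}\big[(m_*/m)^{\alpha/2}\big]
=\alpha m_*\int_0^\infty\!\frac{dy}{\sqrt{1+y^\alpha}}
=\frac{\Gamma(\frac1\alpha)\Gamma(\frac12-\frac1\alpha)}{\sqrt\pi}\,m_* . \tag{11}
$$

The discreteness of $m$ and the corrections in Eq. (5) add $O(\ln m_*)$. Ending the integral at $m\sim b$ changes it by $O(1)$.

For $m\lesssim m_*$, this sequential path has an amplitude of order $(C\Omega/J_R)^{2m}(m!)^\alpha$. Paths that create the separated pair through high-energy intermediate states lack the factorial, and are subleading.

The dislocation amplitude is therefore $e^{-\mathcal S}$ times a power of $\Omega$, with $\mathcal S\propto\Omega^{-2/\alpha}$. This justifies Eq. (10), since the KT separatrix moves the line only by an exponentially small amount.

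For $\Delta_{\rm KT}<\Delta<\Delta_I$ the dislocations are relevant. At fixed $\mu$, sine-Gordon scaling gives the gap

$$
\ln\frac{E_{\rm gap}}{J_R}=-\frac{\mathcal S}{2-1/K_w(\mu)}+O\Big(\ln\frac{J_R}{\Omega}\Big). \tag{12}
$$

At $\Delta_I$ the walls are free fermions with weak pair creation, so this transition is of Ising type. For $J_R=1$ the coefficients are:

| $\alpha$ | $\Delta_2$ | $t$ | $\Delta_I-\Delta_{\rm KT}$ | $\mathcal S$ |
|---|---|---|---|---|
| 3 | 0.3796 | $1.712\,\Omega^2$ | $1.03\times10^4\,\mu_3^*\,\Omega^6$ | $1.11\,\Omega^{-2/3}$ |
| 6 | 0.04522 | $9.224\,\Omega^2$ | $896\,\mu_6^*\,\Omega^3$ | $1.63\,\Omega^{-1/3}$ |

## III. Dislocations in the dilute Rydberg crystal

We now prove the theorem, in units where $J_p=1$. Equation (2) gives $R\le p$ and $gR\le1/R$. Brackets denote averages with weight $\psi^2$.

### A. Classical energy

Let $d_j=(x_{j+1}-x_j)/p$, and let $d_{jk}$ be the mean of $d_j,\dots,d_{j+k-1}$. Since $\sum_jd_{jk}=L/p$,

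$$
U+\alpha\zeta\frac Lp=\sum_{k\ge1}k^{-\alpha}\sum_{j=1}^N\varphi(d_{jk}),\qquad \varphi(d)=d^{-\alpha}-1+\alpha(d-1). \tag{13}
$$

The function $\varphi$ is convex. It satisfies $\varphi(d)\ge c\min\{(d-1)^2,|d-1|\}$, and $\varphi(d)\le C(d-1)^2$ for $d\ge1/2$. We count the empty ring as one cell of length $L/p$. The left side of Eq. (13) is then still at least $\varphi(L/p)$.

### B. Local energy inequality

Fix an origin midway between two sites. Let $\nu_x$ be the smaller of the numbers of excitations on the two open arcs between the origin and site $x$. It does not depend on $n_x$.

Label the cell containing the origin by $j=0$. Give every other cell the label of smallest modulus, counting in either direction. An empty site in cell $j$ then has $\nu_x=|j|$.

With $\chi_m=\min\{1,R^2/m^2\}$, define the weighted strain energy and the weighted drive,

$$
W=\sum_j\chi_{|j|}\,\varphi(d_j),\qquad T=\frac\Omega2\sum_x\chi_{\nu_x}X_x . \tag{14}
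$$

Appendix A proves the operator inequalities

$$
T\le\delta W+\frac{C}{\delta R}\qquad(0<\delta\le1), \tag{15}
$$

$$
H-E_0\ge\frac W2-\frac{C_0}{R}. \tag{16}
$$

In particular, $\langle W\rangle\le2C_0/R$. The essential point is that these bounds do not grow with $L$.

### C. Probability of a phase slip

Let $r=\lfloor\varepsilon R\rfloor$, with $\varepsilon\le1/3$ to be chosen, and let $\Lambda$ be the set of sites within $rp$ of the origin. Call a pattern on $\Lambda$ *regular* if it is the restriction of a set $\{y_j\}_{j\in\mathbb Z}$ with $|y_j-y-jp|\le p/100$ for some real $y$.

For any fixed $A$, the condition $W\le A/R$ implies regularity if $\varepsilon$ is small and $R$ is large. To see this, note first that $N>2R$. Otherwise all cells would have weight one and mean length at least five, giving $W\ge\varphi(5)$. Hence $\sum_{|j|\le R}(d_j-1)^2\le CA/R$. By the Cauchy-Schwarz inequality,

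$$
|x_j-x_0-jp|\le p\sqrt{CAr/R}\le p/100\qquad(|j|\le2r). \tag{17}
$$

These excitations span $\Lambda$, which proves the claim.

Let $f$ be the least number of flips that makes the pattern regular, capped at $f_*=\lfloor r/100\rfloor$. A flip changes $f$ by at most one. If either configuration of a flip pair has $f<f_*$, both have at most $3r\le R$ excitations in $\Lambda$. Then $\chi_{\nu_x}=1$ on all of $\Lambda$.

For any function $F$ of the configuration $\mathbf n$, the eigenvalue equation gives

$$
\mathcal D(F)\equiv\langle F\psi|(H-E_0)|F\psi\rangle=\frac\Omega2\sum_{\{\mathbf n,\mathbf n'\}}\psi(\mathbf n)\psi(\mathbf n')\,|F(\mathbf n)-F(\mathbf n')|^2 . \tag{18}
$$

The sum runs over unordered pairs that differ by one flip.

Take $h=e^f-1$. Across a flip, $|h-h'|^2\le2e^{f+f'}$, and $h$ changes only where $\chi_{\nu_x}=1$. Using Eq. (15) with $\delta=1/8$ and $e^{2f}\le2(h^2+1)$, we get

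$$
\mathcal D(h)\le\tau\equiv\langle e^f\psi|T|e^f\psi\rangle\le\big\langle(h^2+1)(W/4+C_1/R)\big\rangle . \tag{19}
$$

Combining this with Eq. (16) gives

$$
\big\langle h^2(W/4-C_2/R)\big\rangle\le C_2/R,\qquad C_2=C_0+C_1 . \tag{20}
$$

The constant $C_2$ does not depend on $\varepsilon$. We may therefore set $A=8C_2$ and fix $\varepsilon$ accordingly. Wherever $h\ne0$ we have $W>A/R$, so Eq. (20) yields $\langle h^2W\rangle\le A/R$ and $\langle h^2\rangle\le1$. Consequently,

$$
{\rm Prob}(f=f_*)\le4e^{-2f_*},\qquad\tau\le C/R . \tag{21}
$$

As we show next, the crystal phase can slip only where $f=f_*$.

### D. Low-lying spectrum

Define the local Bragg amplitude

$$
B(x)=\sum_y\Big(1-\frac{2|x-y|}{rp}\Big)_+n_y\,e^{2\pi i(x-y)/p}. \tag{22}
$$

Write $f_z$ and $\Lambda_z$ for the translates of $f$ and $\Lambda$ with origin $z$. Suppose that $f_z<f_*$ and $|x-z|\le rp/2$.

For a regular pattern, the phases in Eq. (22) lie within $2\pi/100$ of a common value, and the weights sum to at least $r/2-C$. Each flip changes $B$ by at most one, so $|B(x)|\ge r/4$. The sum has $O(r)$ terms, and each weight changes by at most $2/(rp)$ when $x\to x+1$. The phase $\Theta=\arg B$ therefore has a lift with

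$$
\Theta(x+1)-\Theta(x)=\frac{2\pi}p\big[1+O(1/r)\big]. \tag{23}
$$

Take a segment of $\ell=\lfloor\min\{L/2,\,pe^{f_*}\}\rfloor$ sites. Choose $M\le C\ell/(rp)$ origins such that every site of the segment is within $rp/2$ of one of them. Call a configuration *intact* if $f_z<f_*$ for all these origins. By Eq. (21), this fails with probability at most $Ce^{-f_*}$.

On intact configurations set

$$
F=\exp\Big(\frac i\ell\sum_{x\in{\rm segment}}\Theta(x)\Big), \tag{24}
$$

and set $F=0$ otherwise. Changing the lift by $2\pi$ leaves $F$ unchanged.

*Energy.* Only flips inside some $\Lambda_z$ affect $F$. A flip between intact configurations changes $O(rp)$ values of $\Theta$, each by $O(1/r)$. It thus changes $F^k$ by at most $Ckp/\ell$. A flip that destroys intactness changes $F^k$ by one and has $f_z+f_z'=2f_*-1$ for some $z$.

Both kinds of flip have unit weight $\chi$ with respect to the origin $z$. Their contributions to Eq. (18) are therefore controlled by $\tau$:

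$$
\mathcal D(F^k)\le CM\tau\Big(\frac{k^2p^2}{\ell^2}+e^{-2f_*}\Big)\le\frac{Ck^2}{R^2}\Big(\frac pL+e^{-f_*}\Big). \tag{25}
$$

*Overlaps.* For $1\le k\le p/4$, let $\tilde F$ be $F$ translated by $s=\lfloor p/2k\rfloor$ sites. When both segments are intact, Eq. (23) gives

$$
\tilde F^k=e^{i\beta}F^k+O(1/r),\qquad \beta=2\pi ks/p\in[\pi/2,\pi].
$$

Translation invariance gives $\langle\tilde F^k\rangle=\langle F^k\rangle$. It follows that $|\langle F^k\rangle|\le C/r$.

The Gram matrix of $\psi,F\psi,\dots,F^q\psi$ thus differs from the identity by at most $C/r$ in each entry. For $q\le cR$ it is at least $1/2$. Since $H-E_0\ge0$, the min-max principle gives

$$
E_q-E_0\le2\sum_{k=1}^q\mathcal D(F^k).
$$

With Eq. (25) and $f_*\ge cR$, this is Eq. (3). ∎

### E. Floating crystal

The theorem holds whether or not the crystal is locked to the lattice. To decide between these cases we return to the level of rigor of Sec. II.

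A vacancy costs $(\alpha-1)\zeta$ and can be refilled at any nearby site with the same amplitude. For $gp\gg1$, second-order perturbation theory gives, for displacements $u_j$ in units of $p$,

$$
H_{\rm ph}=\frac{\alpha(\alpha+1)}2\sum_{j,k}\frac{(u_{j+k}-u_j)^2}{k^{\alpha+2}}-\frac{g}{(\alpha-1)\zeta}\sum_j\iint du\,du'\,|u\rangle\langle u'|_j . \tag{26}
$$

The substitution $u=g\tilde u$ turns this into $g^2$ times a Hamiltonian independent of $g$. Displacements are thus of order $g$, and anharmonic corrections vanish as $g\to0$. Since $K$ is the coefficient of the logarithmic growth of $\langle(u_j-u_0)^2\rangle$, it is proportional to $g^2$.

The lattice is irrelevant for $p^2K>2$, and dislocations are irrelevant for $K<1/8$. Both conditions hold for $1/p\ll g\ll1$. For $\alpha=6$ and $J_R=1$, this is the wedge

$$
\Delta^{7/6}\ll\Omega\ll\Delta^{13/12}. \tag{27}
$$

These scales agree with the estimates of Ref. [3]. A small $K$ alone does not establish stability, because the KT flow must also start from a small dislocation fugacity. Equation (21) supplies the missing bound on dislocations throughout the wedge.

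## IV. Summary and Discussion

### A. Phase diagram

The KT line of the frozen chain approaches the axis $\Omega=0$ at $\Delta=0$ and at $\Delta=\Delta_2$. At neither end does it have the linear onset found in Ref. [4] for $\Omega\ll J_\perp$.

At the dilute end, Eq. (3) rules out a paramagnet with an appreciable gap until $g$ exceeds a constant independent of $p$. This is a rigorous one-sided bound on the melting scale $\Delta\sim\Omega^{2\alpha/(2\alpha+1)}$ proposed in Ref. [3].

At the dense end, the paramagnet reaches down to $\Omega=0$ as a tongue between the floating and period-two crystals. In the second-neighbor model [5] this tongue has a width of order $\Omega^2$ and a gap that is a power of $\Omega$. The tail replaces these by Eqs. (10) and (12). Truncating the interaction therefore does not commute with the weak-drive limit.

We have not proved that the gap in the wedge (27) is exactly zero. That last step, and the absence of locking, rest on the standard renormalization-group argument. We have also not optimized the constants in Eq. (3) or evaluated $\mu_\alpha^*$.

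### B. Experimental parameters and signatures

Reference [4] quotes $J_R\approx32$ THz and $\Omega\approx100$ kHz for $\alpha=6$. With these values, $g$ grows from $1/p$ to one as $p$ goes from about 18 to 23. The experimental regime considered there is thus the dilute one of Sec. III.

Near half filling, Rader and Läuchli [6] found that the floating phase ends just before the period-two lobe. Equation (10) describes how this separation closes. Their cut at $\Delta/\Omega=24$ has $m_*\approx1.6$ and $b\approx3$, so the comparison is only qualitative.

The correlation length in the tongue is exponentially large in $\mathcal S$. Shorter chains will look like floating crystals with $1/8<K<1/4$. Their density correlations then decay with an exponent $2K$ between $1/4$ and $1/2$, a range forbidden in a true floating phase. Such an exponent would directly indicate that dislocations are relevant but suppressed by tunneling.

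## Appendix A: Proof of the local inequalities

### 1. Bound on the drive

Let $\mathbf n$ have site $x$ empty, inside a cell of length $d$, and let $\mathbf n'$ have it occupied. For any state $\Phi$ and any $a>0$,

$$
\Omega|\Phi(\mathbf n)\Phi(\mathbf n')|\le a|\Phi(\mathbf n)|^2+\frac{\Omega^2}{4a}|\Phi(\mathbf n')|^2 .
$$

Choose $a=\delta/p$ if the cell is long, $d\ge3/2$, and $a=\Omega^2/4\delta$ if it is short. Multiply by $\chi=\chi_{\nu_x}$ and sum over all pairs. Four kinds of diagonal term arise:

- A long cell collects at most $\delta\chi d\le C\delta\chi\varphi(d)$.
- An excitation whose removal leaves a long cell collects $g\chi/\delta$.
- A short cell collects at most $3g\chi/2\delta$.
- An excitation whose removal leaves a short cell collects $\delta\chi$. It borders a cell shorter than $3/4$, with weight at least $\chi/4$. Each such cell is charged at most twice.

The first and last kinds sum to at most $C\delta W$. The weights of all cells, and those of all excitations, each sum to at most $6R$. The other two kinds therefore give at most $CgR/\delta\le C/(\delta R)$. Rescaling $\delta$ proves Eq. (15).

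### 2. Repair of a window

For an integer $m\ge R$, let $I_m=\{x:\nu_x\le m\}$. If $N\ge2m+2$, this window consists of the cells $|j|\le m$ and their end excitations. Otherwise it is the whole ring. In both cases the pattern on $I_m$ determines $I_m$.

Let $D$ be the length of the window in units of $p$. We *repair* the window by dividing it into $\max\{1,\lfloor D\rfloor\}$ cells, as equal as the lattice permits. If $N\ge2m+2$, the two end excitations stay in place. Let $\Sigma$ and $\Sigma'$ be the sums of $\varphi$ over the old and new cells of the window. We claim that

$$
\Sigma'\le C\Big(\frac{\Sigma}{R}+\frac1R+\frac m{p^2}\Big). \tag{A1}
$$

For $D\ge1$, each new cell differs from unit length by at most $1/\lfloor D\rfloor+1/p$. Hence $\Sigma'\le C(1/D+D/p^2)$. There are three cases.

- If $D\ge R$, which includes the whole ring, use $d\le C[1+\varphi(d)]$. This gives $D\le C(m+\Sigma)$, and (A1) follows.
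- If $1\le D<R$, then $\Sigma'\le C$, while convexity gives $\Sigma\ge2R\,\varphi(1/2)$.
- If $D<1$, then $\Sigma'=\varphi(D)\le\varphi\big(D/(2m+1)\big)\le\Sigma/(2m+1)$.

Now compare Eq. (13) before and after the repair. Terms that contain no cell of the window are unchanged. The other old terms sum to at least $\Sigma$.

By convexity, each new term is at most $k^{-\alpha-1}$ times the sum of $\varphi$ over its $k$ cells. Every cell occurs $k$ times among the terms of order $k$. An outside cell $j$ can share a term with the window only if $k>|j|-m$. For $\alpha\ge3$, the energy gained by the repair is therefore

$$
G_m\ge\Sigma-\zeta\Sigma'-\sum_{|j|>m}\frac{\varphi(d_j)}{(|j|-m)^2}. \tag{A2}
$$

### 3. Average over windows

For each possible window $I$ with pattern $\sigma$, let $Q_{I\sigma}=|\sigma_{\rm repaired}\rangle\langle\sigma|_I\otimes1$. Each configuration belongs to exactly one pair $(I,\sigma)$, so $\sum Q^\dagger Q=1$. Hence $\sum Q^\dagger HQ\ge E_0$.

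The map $O\mapsto\sum Q^\dagger OQ$ replaces $U$ by $U-G_m$. It preserves flips outside the window and annihilates flips inside. Thus

$$
H-E_0\ge G_m-\frac\Omega2\sum_x\mathbf 1[\nu_x\le m]\,X_x . \tag{A3}
$$

Average this over $m\ge R$ with probabilities $P_m=\chi_m-\chi_{m+1}\le2\chi_m/R$. The drive term becomes $T$, the average of $\Sigma$ is $W$, and the average of $m$ is at most $2R$.

For $j>R$, splitting the sum at $m=j/2$ gives

$$
\sum_{R\le m<j}\frac{P_m}{(j-m)^2}\le\frac{16\chi_j}R+\frac4{j^2}\le\frac{C\chi_j}R .
$$

Equations (A1)–(A3) and $R\le p$ now yield

$$
H-E_0\ge(1-C/R)\,W-C/R-T .
$$

Equation (15) with $\delta=1/4$ completes the proof of Eq. (16).

## Appendix B: Second-order energy of a domain wall

In the period-two crystal at $\Delta_2$, flipping an occupied site costs $e_1=\Delta_2-2\sum_kJ_{2k}$. Flipping an empty site costs $e_0=2\sum_kJ_{2k-1}-\Delta_2$.

A wall with empty sites $0$ and $1$ lowers the interaction field at $x\ge1$ by $A_x=\sum_{i\ge0}(-1)^iJ_{x+i}$. A ring with one wall consists of two mirror halves, each half filled, and one further empty site. Subtracting the bulk energy per site gives

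$$
\epsilon=-\frac{\Omega^2}4\Big\{\frac1{2e_0}-\frac1{2e_1}+2\sum_{k\ge1}\Big[\frac1{e_0-A_{2k-1}}-\frac1{e_0}+\frac1{e_1+A_{2k}}-\frac1{e_1}\Big]\Big\}.
$$

If only $J_1$ and $J_2$ are kept, this expression and the two hopping paths of Sec. II B reproduce the Ising line of Ref. [4] at $J_\perp=0$. For the full van der Waals interaction, $\Delta_I\approx0.04522J_R-20.8\,\Omega^2/J_R$.

## References

1. H. Bernien *et al.*, Nature **551**, 579 (2017).
2. J. Zhang *et al.*, Nat. Commun. **16**, 712 (2025).
3. H. Weimer and H. P. Büchler, Phys. Rev. Lett. **105**, 230403 (2010).
4. E. Sela, M. Punk, and M. Garst, Phys. Rev. B **84**, 085434 (2011).
5. P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).
6. M. Rader and A. M. Läuchli, arXiv:1908.02068.
7. I. A. Maceira, N. Chepiga, and F. Mila, arXiv:2203.01163.
8. S.-A. Liao, L.-P. Yang, and J. Zhang, arXiv:2606.16128.
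9. J. Hubbard, Phys. Rev. B **17**, 494 (1978); P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).
10. J. Villain and P. Bak, J. Phys. (Paris) **42**, 657 (1981).
11. T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).
12. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
13. E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986).
14. T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).
15. I. Arad, T. Kuwahara, and Z. Landau, arXiv:1406.3898.
16. D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
17. R. Citro, E. Orignac, S. De Palo, and M. L. Chiofalo, arXiv:cond-mat/0611667.
18. M. Dalmonte, G. Pupillo, and P. Zoller, Phys. Rev. Lett. **105**, 140401 (2010).
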